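\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\DD}{\mathbb{D}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mirr}{\mathfrak{M}^{\mathrm{irr}}}\newcommand{\KV}{K(\mathcal{V}ar_k)}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
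\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\GSO}{GSO}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\ord}{ord}

\title[Motive of the $\SL_r$-character variety of torus knots]{Motive of the $\SL_r$-character variety of torus knots in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the motive of the irreducible $\SL_r(k)$-character variety of a torus knot, for $k$ algebraically closed of characteristic zero. For every prime $r$, it is an explicit polynomial in the Lefschetz motive $q$. Up to $\ZZ[q]$-torsion, the same formula holds for all $r\le 23$. This range is optimal: for every non-trivial torus knot, the motive is not a rational function of $q$ in rank $24$, nor in infinitely many higher ranks. The main tool is to twist the stacks of representations by Brauer classes.
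\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. The homomorphisms from a finitely generated group $\Gamma$ to $\SL_r=\SL_r(k)$ form an affine variety, and its GIT quotient by conjugation is the character variety of $\Gamma$. The irreducible representations form an open subset of this quotient. We denote it by $\Mirr_r$ when $\Gamma$ is the group
$$
\Gamma_{n,m}=\langle x,y\,|\,x^n=y^m\rangle
$$
of the $(n,m)$-torus knot, with $n,m\ge2$ coprime. Its \emph{motive} is its class in the Grothendieck ring of varieties $\KV$.

This motive was computed by Mu\~noz \cite{Mu} for $r=2$, by Mu\~noz and Porti \cite{MP} for $r=3$, and by Gonz\'alez-Prieto and Mu\~noz \cite{GM} for $r=4$. In each case it is a polynomial in $q=[k]$. De Amorin \cite{dA} extended the method of \cite{GM} to $\GL_r$ for $r\le4$, and he reports work in progress by Calleja on higher ranks. Coarser invariants are known in every rank. Adapting the Hall algebra method of Mozgovoy and Reineke \cite{MR}, Korthauer \cite{Ko} counted the absolutely irreducible representations of virtually free groups over finite fields, and the case of $\ZZ_n\star\ZZ_m$ determines the $E$-polynomial of $\Mirr_r$.

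Two obstacles separate the $E$-polynomial from the motive. First, the classes of the groups by which one wants to divide are zero divisors \cite{Bor}. Divisions, such as those in \cite{GM}, make sense in a localization like
$$
\cK=\KV\otimes_{\ZZ[q]}\QQ(q).
$$
Second, the $\PGL_r$-bundle of irreducible representations over $\Mirr_r$ need not be Zariski locally trivial. We overcome both obstacles in prime rank, and we find the first rank in which the second one changes the answer in $\cK$.

The paper is organized as follows. Section \ref{sec:K} collects facts on Grothendieck rings, and Section \ref{sec:torus} describes the components of $\Mirr_r$. In Section \ref{sec:twist} we introduce twists by Brauer classes. They lead in Section \ref{sec:formula} to a formula, valid in every rank, in terms of certain classes that do not depend on the knot. The outcome is governed by the greatest common divisor $d$ of the multiplicities of the eigenvalues. Sections \ref{sec:prim}, \ref{sec:low} and \ref{sec:eight} treat $d=1$, $d\le7$ and $d=8$, and Section \ref{sec:final} puts the pieces together.

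To state the result, call $\alpha=(a_1,\dots,a_n;b_1,\dots,b_m)\in\ZZ_{\ge0}^{n+m}$ a \emph{dimension vector} if $\sum a_i=\sum b_j$, and denote this sum by $|\alpha|$. Put $g_r=[\GL_r]=\prod_{i=0}^{r-1}(q^r-q^i)$ and
$$
\langle\alpha,\alpha'\rangle=\sum a_ia_i'+\sum b_jb_j'-|\alpha||\alpha'|,\qquad
h_\alpha=\frac{g_{|\alpha|}}{\prod g_{a_i}\prod g_{b_j}}.
$$
Define $\Lambda_\alpha\in\QQ(q)$ by
\begin{equation}\label{eq:Lambda}
\sum_{\alpha\ne0}\Lambda_\alpha z^\alpha=\log\sum_{l\ge0}(-1)^l\!\!\sum_{\alpha_1,\dots,\alpha_l\neq0}\!\!q^{-\sum_{i<j}\langle\alpha_i,\alpha_j\rangle}h_{\alpha_1}\cdots h_{\alpha_l}\,z^{\alpha_1+\dots+\alpha_l}.
\end{equation}
With $\mu$ the M\"obius function, the counting polynomials are
$$
P_\alpha=(1-q)\sum_{j|\alpha}\frac{\mu(j)}{j}\Lambda_{\alpha/j}(q^j),\qquad
\cP_r=\frac{r}{nm}\sum_{|\alpha|=r}P_\alpha .
$$

\begin{theorem}\label{thm:main}
Let $n,m\ge2$ be coprime.
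\begin{enumerate}
\item If $r$ is prime or $r=4$, then $[\Mirr_r]=\cP_r(q)$ in $\KV$.
\item If $r$ has no divisor $d$ with $8\le d\le r/3$, then $[\Mirr_r]=\cP_r(q)$ in $\cK$. This covers all $r\le23$, twice any prime, and $r=25,28,35,49$.
\item If $r=8p$ with $p$ an odd prime, then the image of $[\Mirr_r]$ in $\cK$ does not lie in $\QQ(q)$. In particular, $[\Mirr_{24}]$ is not a polynomial in $q$.
\end{enumerate}
\end{theorem}

Thus the polynomiality found in \cite{GM} persists in $\cK$ up to rank $23$ and fails in rank $24$, for every non-trivial torus knot. Two questions are left open. We do not know whether (2) holds before localizing. We also do not decide the remaining ranks, the first of which is $27$, although Theorem \ref{thm:formula} applies to them.

\section{Grothendieck rings of varieties and stacks}\label{sec:K}

All fields contain $k$, and all stacks are of finite type with affine stabilizers. We write $X/G$ for the quotient stack and $X\sslash G$ for the GIT quotient. Let $\cK_F$ be the analogue of $\cK$ over a field $F$. Every $F$-stack has a class in $\cK_F$, because it is stratified by quotients $Y/\GL_N$, of class $[Y]/g_N$ \cite{Ek1}. The virtual Poincar\'e polynomial shows that $\QQ(q)$ embeds in $\cK$. We call its elements \emph{rational}.

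For a $\QQ(q)$-linear combination $u$ of stacks over a stack $\mathcal S$, we write $\int_{\mathcal S}u$ for its total class. The following principle will be used constantly.

\begin{lemma}\label{lem:fib}
If the fiber of $u$ at every point of $\mathcal S$ with values in a field $L$ vanishes in $\cK_L$, then $\int_{\mathcal S}u=0$.
\end{lemma}

\begin{proof}
We may assume $\mathcal S=Y/\GL_N$. Pulling back to $Y$ multiplies the total class by $g_N$. The finitely many relations that make $u$ vanish at a generic point of $Y$ spread out to an open set, and we conclude by noetherian induction.
\end{proof}

\subsection{Symmetric powers}
The operations $S^j\cX=\cX^j/S_j$ descend to classes of stacks. The series $\sum S^j(u)z^j$ is multiplicative in $u$, and $S^j(qu)=q^jS^j(u)$ \cite{Ek1}. Write
$$
\Exp(uz)=\sum_{j\ge0} S^j(u)z^j=\exp\sum_{j\ge1}\psi_j(u)z^j/j .
$$
The $\psi_j$ are additive, and they extend to $\cK_F$ by $\psi_j(f(q)u)=f(q^j)\psi_j(u)$. We do not assume that they are multiplicative, nor that $\psi_a\psi_b=\psi_{ab}$.

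Extend $\Exp$ multiplicatively to power series without constant term, and let $\Log$ be its inverse. If $\phi_1=\mathrm{id}$ and $\phi_j=-\sum_{ab=j,\,a>1}\psi_a\phi_b/a$, then
\begin{equation}\label{eq:Log}
(\Log f)_\alpha=\sum_{j|\alpha}\phi_j\big((\log f)_{\alpha/j}\big).
\end{equation}
For $j>1$, the class $\phi_j[\cX]$ is a universal $\QQ$-linear combination of the $[\cX^j/H]$, $H\subset S_j$. The group $S_j$ has coefficient $-1$, and the other subgroups that occur are intransitive or imprimitive.

The same operations exist relative to a variety $X$. Given a series $\cF=1+\sum_{i\ge1}\cF_iz^i$ of stacks over $X$, its Euler product is
$$
\Pi(\cF)=\sum_{(n_i)}\Big[\big(\textstyle\prod_i\cF_i^{n_i}\big)^\circ/\prod_iS_{n_i}\Big]z^{\sum in_i},
$$
where $\circ$ means that the images in $X$ are pairwise distinct. The next lemma is a version for stacks of a standard fact; compare \cite{Bil}.

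\begin{lemma}\label{lem:euler}
$\Log\Pi(\cF)=\int_X\Log_X\cF$.
\end{lemma}

\begin{proof}
Stratifying by the coincidences of points of $X$ gives $\Pi(\cF\cF')=\Pi(\cF)\Pi(\cF')$ and $\Pi(\Exp_X\mathcal U)=\Exp\int_X\mathcal U$, for series of actual stacks. So it suffices to find such series with $\cF\cdot\Exp_X\mathcal U\cong\Exp_X\mathcal V$. In degree $i$ the two sides are $\mathcal U_i\sqcup\cZ$ and $\mathcal V_i\sqcup\cZ'$, where $\cZ,\cZ'$ depend only on $\cF$ and on earlier choices. Take $\mathcal U_i=\cZ'$ and $\mathcal V_i=\cZ$.
\end{proof}

\subsection{Finite groups}
Let $W$ be a finite group. A stack with a $W$-action gives a stack over $BW$, whose fibers are its twists by $W$-torsors. Identities \emph{over $BW$} are meant fiberwise. In particular, the Burnside algebra of finite $W$-sets, with coefficients in $\QQ(q)$, gives classes over $BW$.

The \emph{marks} $\Omega\mapsto|\Omega^H|$ identify this algebra with a product of copies of $\QQ(q)$, one for each conjugacy class of subgroups $H$. Let $\iota_H$ be the corresponding idempotents. Up to a non-zero factor in $\QQ$, the element $\iota_H$ is induced from the analogous idempotent for the group $H$. So it is a $\QQ$-linear combination of the $W/H'$ with $H'\subset H$, and $\iota_Hu$ depends only on the restriction of $u$ to $BH$.

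A finite group is \emph{$\ell$-hypoelementary} if it has a normal $\ell$-subgroup with cyclic quotient of order prime to $\ell$. Conlon's theorem \cite[\S81]{CR} says that $\ZZ_{(\ell)}[\Omega]\cong\ZZ_{(\ell)}[\Omega']$ when $\Omega,\Omega'$ have the same marks at all such subgroups.

Part (i) below is due to R\"okaeus \cite{Ro}. The idea of (ii) appears in work of Ganz; see \cite[\S2]{BL}.

\begin{lemma}\label{lem:burn}
The following hold over $BW$.
\begin{itemize}
\item[(i)] $[\Gm^\Omega]$ is the unit $t_\Omega$ of the Burnside algebra whose mark at $H$ is $\prod_{O\in H\backslash\Omega}(q^{|O|}-1)$.
\item[(ii)] $\iota_H=0$ unless $H$ is $\ell$-hypoelementary for some prime $\ell$.
\item[(iii)] If the character lattices of two tori have the same flasque class, then the classes of the tori differ by a unit of the Burnside algebra.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Stratify $k^\Omega$, which has class $q^{|\Omega|}$, by supports. By induction, $[\Gm^\Omega]$ comes from the Burnside algebra, and the marks at $H$ of the $t_{\Omega'}$, for $H$-stable $\Omega'\subset\Omega$, add up to $q^{|\Omega|}$. The stated products solve this recursion.

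(ii) Suppose that $H$ is not hypoelementary for any prime, and write a positive multiple of $\iota_H$ as $\Omega-\Omega'$. By Conlon's theorem, $\ZZ[\Omega]$ and $\ZZ[\Omega']$ lie in the same genus. Hence $\ZZ[\Omega]^a\cong\ZZ[\Omega']^a$ for some $a\geq1$ \cite{Ja}, and so $t_\Omega^a=t_{\Omega'}^a$ over $BW$. The marks of the two sides at $H$ differ, since $|\Omega^H|\ne|\Omega'^H|$ and the $q^i-1$ are multiplicatively independent. Multiplying by $\iota_H$ gives the claim.

(iii) The hypothesis means that a single torus is an extension of each of the two by some $\Gm^\Omega$ \cite{CTS}. Apply Hilbert's Theorem 90 and (i).
\end{proof}

\subsection{Duality}
Bittner \cite{Bit} constructed a ring involution $\DD$ of $\cK$ with $\DD[Y]=q^{-\dim Y}[Y]$ for $Y$ smooth, connected and projective. We say that $u$ has \emph{weight} $w$ if $\DD u=q^{-w}u$. See \cite{Bu} for results related to (ii) below.

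\begin{lemma}\label{lem:DM}
Let $\cX=Y/\GL_N$ be a separated Deligne--Mumford stack with quasi-projective coarse space.
\begin{itemize}
\item[(i)] If the stabilizers act faithfully on a sum of line bundles, then $[\cX]$ is the class of the coarse space. In general, $[\Fl_N][\cX]$ is the class of a variety, where $\Fl_N$ is the full flag variety.
\item[(ii)] If $\cX$ is smooth, connected and proper, then $[\cX]$ has weight $\dim\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The line bundles define a $\Gm^a$-torsor over $\cX$ with trivial stabilizers. Its fibers over the coarse space are torsors under split tori of dimension $a$, which gives the first claim. It applies to the flag bundle of $\cX$, whose class is $[\Fl_N][\cX]$.

(ii) Passing to the flag bundle, it suffices to treat stacks satisfying the hypothesis in (i). We argue by induction on the dimension. By Bergh's theorem \cite{Be2}, a sequence of blow-ups with smooth centers and root stacks along smooth divisors makes the coarse space smooth, and then the claim follows from (i). These operations preserve the hypothesis. A root stack does not change the coarse space. A blow-up with center $\cZ$ of codimension $c$ adds $(q+\dots+q^{c-1})[\cZ]$, which has weight $\dim\cX$ by induction.
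\end{proof}

\section{Representation varieties of torus knots}\label{sec:torus}

Let $\cA=k[\ZZ_n\star\ZZ_m]$. The dimension vector of an $\cA$-module records the multiplicities of the eigenvalues of the two generators. The algebra $\cA$ is hereditary, and $\dim\Hom-\dim\Ext^1$ is the form $\langle\,,\rangle$ \cite{Ko}. The stack $\cM_\alpha$ of modules of dimension vector $\alpha$ is the quotient of $\GL_{|\alpha|}$ by $\prod\GL_{a_i}\times\prod\GL_{b_j}$, so its class is $h_\alpha$.

The simple modules form a $\Gm$-gerbe over a variety $M_\alpha$, which is empty or of dimension $1-\langle\alpha,\alpha\rangle$. We write $\br(x)$ for the class of this gerbe at a point $x$. The \emph{divisibility} $d(\alpha)$ is the greatest common divisor of the entries of $\alpha$, and $\alpha$ is \emph{primitive} if $d(\alpha)=1$.

Tensoring with characters gives an action of $\ZZ_n\times\ZZ_m$ on dimension vectors, which preserves $M_\alpha$ up to isomorphism. For the following count of components, compare \cite[Theorem 6.1]{MP} and \cite[\S6]{GM}.

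\begin{proposition}\label{prop:comp}
The variety $\Mirr_r$ is a disjoint union of $r|O|/nm$ copies of $M_\alpha$ for each orbit $O$ of vectors $\alpha$ with $|\alpha|=r$. If $M_\alpha\neq\emptyset$, then $d(\alpha)=1$ or $d(\alpha)\le r/3$.
\end{proposition}

\begin{proof}
By Schur's lemma, an irreducible representation $(A,B)$ of $\Gamma_{n,m}$ in $\SL_r$ has $A^n=B^m=\varpi\,\mathrm{Id}$ with $\varpi^r=1$. So $\Mirr_r$ splits according to finitely many configurations of eigenvalues. For each configuration there are $nm$ pairs $(s,t)$ with $s^n=t^m=\varpi$. Each pair identifies the corresponding piece with some $M_\alpha$ via $(A,B)\mapsto(A/s,B/t)$, and these $\alpha$ lie in a single orbit.

Conversely, given $\alpha$, the admissible pairs $(s,t)$ are the $r$-th roots of the inverse of the determinant character in $\Hom(\Gamma_{n,m},k^*)\cong k^*$. There are $r$ of them, which proves the first claim.

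If $d(\alpha)>r/3$, each generator has at most two eigenvalues. The image of $\cA$ is then generated by two idempotents, so a simple module has dimension at most $2$. In dimension $2$ neither generator is scalar. Hence $d(\alpha)=1$.
\end{proof}

We shall also use the free algebras $\cA_s$ on $s\ge0$ generators. For them $\alpha\in\ZZ_{\ge0}$, $\langle\alpha,\alpha'\rangle=(1-s)\alpha\alpha'$ and $h_\alpha=q^{s\alpha^2}/g_\alpha$. The objects $\cM_\alpha$, $M_\alpha$, $\Lambda_\alpha$ and $P_\alpha$ are defined as before. In particular $M_1=k^s$ and $P_1=q^s$.

\section{Twists by Brauer classes}\label{sec:twist}

By a \emph{gerbe} we mean a $\Gm$-gerbe $\cX\to\bar\cX$ over a $k$-stack, such that $\cX$ carries a vector bundle of positive rank on which $\Gm$ acts by scalar multiplication. We call such bundles \emph{twisted}.

Let $\delta\in\Br(F)$ be represented by a $\Gm$-gerbe $\mathcal G$ over $F$. Let $\cX^\delta$ be the $F$-stack of morphisms $\mathcal G\to\cX$ that are the identity on $\Gm$. It is the $\Gm$-gerbe over $\bar\cX_F$ whose class is that of $\cX$ minus $\delta$. For instance, $(B\GL_d)^\delta$ is the stack of $\delta$-twisted vector spaces of dimension $d$. It has an $L$-point exactly when $\ind\delta_L$ divides $d$. If $\delta$ is the class of a central simple algebra $D$ of degree $d$, this stack is $BD^\times$, and its class is $1/[D^\times]$.

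Each gerbe defines a function $(F,\delta)\mapsto[\cX^\delta]\in\cK_F$. Let $\cB$ be the $\QQ(q)$-span of these functions. Products and symmetric powers of gerbes are gerbes for the diagonal $\Gm$, and twisting commutes with them. So $\cB$ is closed under products, $\psi_j$ and $\phi_j$. We write $u(0)$ for the value of $u$ at $(k,0)$.

\begin{lemma}
There is a $\QQ(q)$-linear map $\int:\cB\to\cK$ that sends the function of $\cX$ to $[\bar\cX]$.
\end{lemma}

\begin{proof}
Let $N$ be a multiple of the rank of a twisted bundle on $\cX$. The integral $\int_{D\in B\PGL_N}[D^\times][\cX^{D}]$ is the class of a stack over $\bar\cX$. Its fibers are adjoint quotients $D^\times/D^\times$, of class $1$, so the integral equals $[\bar\cX]$. By Lemma \ref{lem:fib}, this expression respects linear relations among the functions.
\end{proof}

Let $v_d$ be the function of $B\GL_d$, and let $e_d$ be the function of the adjoint quotient $\GL_d/\GL_d$. From the definitions,
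\begin{equation}\label{eq:int}
\int v_du=\int_{D\in B\PGL_d}u(D),\qquad\int e_1u=(q-1)\,u(0).
\end{equation}
Put $\eta_c=\sum_{a|c}\mu(c/a)e_a$, so that $e_d=\sum_{c|d}\eta_c$. We say that $u$ has \emph{level} $d$ if $e_du=u$.

\begin{lemma}\label{lem:idem}
Fix $(F,\delta)$, an $F$-stack $\cZ$ and $u\in\cK_F$.
\begin{itemize}
\item[(i)] If $\ind\delta_L$ divides $d$ whenever $\cZ(L)\ne\emptyset$, then $e_d[\cZ]=[\cZ]$. If $u_L=0$ whenever $\ind\delta_L$ divides $d$, then $e_du=0$.
\item[(ii)] The $\eta_c$ are orthogonal idempotents. If $c\nmid\ind\delta_L$ whenever $\cZ(L)\ne\emptyset$, then $\eta_c[\cZ]=0$.
\item[(iii)] If $\delta$ is the class of an algebra $D$ of degree $c$, then $\eta_c[\GL_j(D)]=\eta_c\,g_j(q^{c^2})$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $e_d(\delta_L)=1$ when $\ind\delta_L$ divides $d$. So (i) is Lemma \ref{lem:fib}, with base $\cZ$ and with base the stack defining $e_d$, respectively.

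By (i), $e_ae_b=e_ae_be_{\gcd(a,b)}=e_{\gcd(a,b)}$. M\"obius inversion shows that the $\eta_c$ are orthogonal idempotents. If $c$ does not divide $i=\ind\delta_L$, then $\eta_c=\eta_ce_i=0$ over $L$. This gives (ii).

For (iii), choose the columns one at a time. Modulo the first $i$ columns, the next one is an element of $D^{j-i}$, that is, a linear map on a twisted space of dimension $c$. The loci where its rank is neither $0$ nor $c$ are killed by $\eta_c$. So this column contributes $q^{jc^2}-q^{ic^2}$.
\end{proof}

By (i), a gerbe with twisted bundles of ranks $d_i$ has level $\gcd(d_i)$. Also, identities between functions of level $d$ can be checked when $\ind\delta$ divides $d$. Hence
\begin{equation}\label{eq:marks}
v_d=\sum_{c|d}\frac{\eta_c}{g_{d/c}(q^{c^2})},\qquad
[\Gr_a]=\sum_{c|\gcd(a,d)}\binom{d/c}{a/c}_{q^{c^2}}\eta_c .
\end{equation}
Here $\Gr_a$ is the Grassmannian of $a$-planes in a twisted space of dimension $d$, and the coefficients are Gaussian binomials. The second formula follows from $[\Gr_a]v_d=q^{-a(d-a)}v_av_{d-a}$.

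The classes that control our motives are
$$
\kappa_{j,c}=\int\phi_j(\eta_c)\in\cK .
$$

\section{The formula in arbitrary rank}\label{sec:formula}

In this section the algebra is $\cA$ or one of the $\cA_s$. We lift the point count of \cite{MR} to $\cB$. Let $\cF_{\alpha,l}$ be the gerbe of modules $V$ of dimension vector $\alpha$ with a chain of submodules $0=V_0\subsetneq\dots\subsetneq V_l=V$. Put
$$
\bm=1+\sum_{\alpha\neq0}\sum_l(-1)^l\cF_{\alpha,l}\,z^\alpha\in1+\cB[[z]].
$$
We compute $\Log\bm$ in two ways.

\begin{proposition}\label{prop:first}
$(\Log\bm)_\alpha=\sum_{jc|\alpha}\Lambda_{\alpha/jc}(q^{jc^2})\,\phi_j(\eta_c)$.
\end{proposition}

\begin{proof}
Send a chain to its graded pieces, of dimension vectors $\alpha_i$. The fibers are iterated quotients $\Ext^1/\Hom$, of class $q^{-\sum_{i<j}\langle\alpha_i,\alpha_j\rangle}$, and this remains true after twisting. So $\bm$ is the series inside the logarithm in (\ref{eq:Lambda}), with $h_\alpha$ replaced by $\cM_\alpha$.

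By Lemma \ref{lem:idem}, $\eta_c\cM_\alpha$ equals $\eta_c\,h_{\alpha/c}(q^{c^2})$ if $c|\alpha$, and it vanishes otherwise. Since $\langle c\alpha,c\alpha'\rangle=c^2\langle\alpha,\alpha'\rangle$, we get $\eta_c(\log\bm)_\alpha=\Lambda_{\alpha/c}(q^{c^2})\eta_c$ for $c|\alpha$. Each product $\prod\cM_{\alpha_i}$ with $\sum\alpha_i=\alpha$ has level $d(\alpha)$. Therefore $(\log\bm)_\alpha=\sum_{c|\alpha}\Lambda_{\alpha/c}(q^{c^2})\eta_c$, and we apply (\ref{eq:Log}).
\end{proof}

For $N\ge0$, an \emph{$N$-filtration} of $V$ is a chain $0=V_0\subseteq\dots\subseteq V_N=V$, with repetitions allowed.

\begin{lemma}\label{lem:mob}
Let $C_l$ be the variety of strict chains of length $l$ in a possibly twisted module $V$. The $N$-filtrations have class $\sum_l\binom Nl[C_l]$. The value of this expression at $N=-1$ is $\sum_l(-1)^l[C_l]$, and it is zero unless $V$ is semi-simple.
\end{lemma}

\begin{proof}
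Only the last claim needs proof. Suppose that the socle $S$ is proper. Given a strict chain, let $V_i$ be its first member not contained in $S$. Then $0\ne V_i\cap S\subsetneq V_i$, and $V_i\cap S$ contains $V_{i-1}$. Remove $V_i\cap S$ if it belongs to the chain, and insert it otherwise. This involution is a piecewise isomorphism, and it changes $l$ by one.
\end{proof}

Let $\ell_i\in\cB$ be the coefficient $(\Log\bm)_i$ for the algebra $\cA_0=k$, and put $\lambda_i=\int\ell_i$. Then $\ell_1=-v_1$ and $\lambda_1=-1$. By Proposition \ref{prop:first}, $\lambda_i$ is an explicit linear combination of the $\kappa_{j,c}$ with $jc|i$.

\begin{proposition}\label{prop:second}
$(\Log\bm)_\alpha(\delta)=\sum_{i|\alpha}\int_{x\in M_{\alpha/i}}\ell_i(\delta-\br(x))$.
\end{proposition}

\begin{proof}
Let $\bm_N$ be the generating series of semi-simple modules with an $N$-filtration. Over an algebraically closed field, such an object is a sum $\bigoplus S_x\otimes U_x$, where the $S_x$ are distinct simple modules and the $U_x$ are $N$-filtered vector spaces. Thus $\bm_N(\delta)$ is a product of Euler products over the varieties $M_\gamma$. The local factor at $x$ is the series of $N$-filtered $(\delta-\br(x))$-twisted vector spaces, in the variable $z^\gamma$.

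Lemma \ref{lem:euler} now gives the stated identity with $\bm_N$ in place of $\bm$ on both sides. Both sides are polynomial in $N$, because the $\phi_j$ are $\QQ$-linear. By Lemma \ref{lem:mob}, the result is the case $N=-1$.
\end{proof}

\begin{theorem}\label{thm:formula}
For every dimension vector $\alpha\ne0$, we have in $\cK$
$$
[M_\alpha]=\sum_{i|\alpha,\ i>1}\lambda_i\,[M_{\alpha/i}]-\sum_{jc|\alpha}\Lambda_{\alpha/jc}(q^{jc^2})\,\kappa_{j,c}.
$$
If $\kappa_{j,c}$ is rational whenever $jc|\alpha$, then $[M_\alpha]=P_\alpha$.
\end{theorem}

\begin{proof}
For a gerbe $\cX$, the function $\delta\mapsto\int_{x\in M_\gamma}[\cX^{\delta-\br(x)}]$ comes from a gerbe over $M_\gamma\times\bar\cX$. So its integral is $[M_\gamma][\bar\cX]$. The formula follows by integrating Propositions \ref{prop:first} and \ref{prop:second}.

Under the last hypothesis, $[M_\alpha]$ is rational by induction, so it equals its virtual Poincar\'e polynomial. This invariant is multiplicative for torsors under connected groups, and hence takes the same value on $\int u$ and on $(q-1)u(0)$. Now $(\phi_j\eta_c)(0)$ is $\mu(j)/j$ for $c=1$, and it is zero for $c>1$. Moreover $\ell_i(0)=0$ for $i>1$, by Euler's identity $\sum_i(-1)^iq^{\binom i2}z^i/g_i=\Exp(z/(1-q))$. Substituting these values gives $P_\alpha$.
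\end{proof}

\section{Primitive components}\label{sec:prim}

Since $\kappa_{1,1}=q-1$, we have $[M_\alpha]=P_\alpha$ in $\cK$ for primitive $\alpha$. To avoid localizing, we use framed modules, as in \cite{Re}. Let $B_1=k[\ZZ_n]$ and $B_2=k[\ZZ_m]$. Call a module \emph{induced} if it has the form $I=(\cA\otimes_{B_1}U_1)\oplus(\cA\otimes_{B_2}U_2)$, with $U_1,U_2$ finite-dimensional.

\begin{lemma}\label{lem:quot}
The variety of quotients of $I$ of a given dimension vector has class in $\ZZ[q]\subset\KV$.
\end{lemma}

\begin{proof}
Given a quotient $V$, let $V_0$ be the image of $U_2$, and let $V_1$ be the sum of $B_1V_0$ and the image of $U_1$. For $i\ge1$ let $V_{i+1}=BV_i$, where $B=B_2$ for $i$ odd and $B=B_1$ for $i$ even. Stratify by the isomorphism types of the $V_i$ over the respective algebras. The choices of $V_0$ form a product of Grassmannians.

Let $C$ be a complement of $V_{i-1}$ in $V_i$. Then $V_{i+1}$ is the quotient of the $B$-module $G=V_{i-1}\oplus(B\otimes C)$ by a submodule $N$ with $N\cap V_i=0$. For $i=0$ the same holds with $V_{-1}=0$ and with $U_1$ added to $G$. Conversely, any sequence of such choices that stabilizes determines a unique quotient of $I$.

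The submodule $N$ is the graph of a homomorphism from some $\bar N\subset G/V_{i-1}$ to $V_{i-1}$, and these homomorphisms form an affine space. Each eigenspace of $B$ in $G/V_{i-1}$ contains a copy of $C$. The condition on the eigenspaces $\bar N_\chi$ of $\bar N$ is $\bigcap_\chi(\bar N_\chi\cap C)=0$.

In the product of Grassmannians of all $(\bar N_\chi)$, the locus where this intersection has dimension $w$ fibers over $\Gr(w,C)$. Its fiber is a variety of the kind we want, for the space $C/k^w$. By induction on $\dim C$, the choices at each step have a class in $\ZZ[q]$ that depends only on the stratum.
\end{proof}

\begin{proposition}\label{prop:prim}
If $\alpha$ is primitive, then $[M_\alpha]=P_\alpha$ in $\KV$.
\end{proposition}

\begin{proof}
Over any field, a submodule $I'\subset I$ of finite codimension is finitely generated and projective. By Bergman's theorem on projective modules over coproducts \cite{Bg}, it is induced. If $I/I'$ has dimension vector $\gamma$, then $\dim\Hom(I',-)=\dim\Hom(I,-)-\langle\gamma,-\rangle$. This linear form determines the inducing modules, up to moving free summands from one side to the other. So $\gamma$ determines $I'$ up to isomorphism. Iterating Lemma \ref{lem:quot}, the series
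$$
\bm^I=\sum_{\gamma,l}(-1)^l\big[\{I=I_0\supsetneq\dots\supsetneq I_l\ |\ I/I_l\text{ has dimension vector }\gamma\}\big]z^\gamma
$$
has coefficients in $\ZZ[q]$.

By Lemma \ref{lem:mob}, whose proof involves no division, $\bm^I$ is the value at $N=-1$ of the series of $N$-filtered semi-simple quotients of $I$. Group the simple summands according to the ray spanned by their dimension vectors. Filtrations and surjections from $I$ decompose accordingly. So this series is a product, over the primitive $\beta$, of series in $z^\beta$. All coefficients are $\KV$-linear combinations of the $\binom Nl$, so the factorization persists at $N=-1$.

In such a factorization, the coefficients of the factors are integer polynomials in those of the product. Hence they lie in $\ZZ[q]$. The coefficient of $z^\alpha$ in the factor indexed by $\alpha$ is minus the class of the simple quotients of $I$ of dimension vector $\alpha$.

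Take $I$ induced from a character of $\ZZ_n$ or $\ZZ_m$, and let $a$ be the corresponding entry of $\alpha$. As $\alpha$ is primitive, $M_\alpha$ carries a universal module, so these quotients have class $(1+q+\dots+q^{a-1})[M_\alpha]$. By the Euclidean algorithm, the polynomials $1+q+\dots+q^{a-1}$ generate the unit ideal of $\ZZ[q]$ as $a$ runs over the entries of $\alpha$. Therefore $[M_\alpha]\in\ZZ[q]$, and Theorem \ref{thm:formula} identifies it.
\end{proof}

\section{Components of low divisibility}\label{sec:low}

The aim of this section is the following result.

\begin{proposition}\label{prop:low}
The class $\kappa_{j,c}$ is rational if $jc\le7$. If $p$ is an odd prime and $jc|2p$, then $\kappa_{j,c}\in\QQ(q)+\QQ(q)\int e_p$.
\end{proposition}

Let $\cW_d$ be the span of the $\phi_j\eta_c$ with $jc|d$. For the algebra $\cA_1$, Proposition \ref{prop:second} reads $(\Log\bm)_d=q\,\ell_d$. Expanding both sides by Proposition \ref{prop:first}, we obtain
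\begin{equation}\label{eq:J}
\sum_{jc=d}\frac{q^{jc^2}-q}{q^{jc^2}-1}\,\phi_j\eta_c\in\sum_{d'|d,\ d'<d}\cW_{d'}.
\end{equation}
In particular, for $p$ prime, $\cW_p$ is spanned by $e_1,e_p$, and also by $e_1,\phi_pv_1$.

For the group $S_d$ we use the following notation. Let $\Omega=\{1,\dots,d\}$, and let $\Omega_2$ be the set of ordered pairs of distinct elements. The torus $T=\Gm^\Omega/\Gm$ embeds in $\Gm^{\Omega_2}$ through the roots, with quotient $T'$. Over $BS_d$ we have
\begin{equation}\label{eq:BT}
[T]=t_\Omega/(q-1),\qquad[BT]=[T']/t_{\Omega_2}.
\end{equation}

\subsection{Prime divisibility}
Bergh \cite{Be1} proved that $[B\PGL_p]=[\PGL_p]^{-1}$ for $p=2,3$. So $\int e_2$ and $\int e_3$ are rational, by (\ref{eq:marks}).

For any prime $p$, the function $\phi_pv_1+S^pv_1$ has level $1$, so its integral is rational by (\ref{eq:int}). We have $\int S^pv_1=\int_{BS_p}[BT]$, whereas $\int_{BS_p}[T]^{-1}=(q-1)S^p(\frac1{q-1})$ is rational.

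Let $T_0\subset\Gm^\Omega$ be the norm one torus. The orbits of an intransitive subgroup $H$ have coprime sizes, so $\Gm^\Omega\cong\Gm\times T\cong\Gm\times T_0$ as $H$-tori. Over $BH$ this gives $[BT]=[T]^{-1}$ and $[T_0]=[T]$. Therefore
\begin{equation}\label{eq:ep}
\int e_p\in\QQ(q)+\QQ(q)\sum_{H\text{ transitive}}\int_{BS_p}\iota_H\big([BT]-[T]^{-1}\big).
\end{equation}
By Lemma \ref{lem:burn}(ii), only solvable $H$ contribute. By Galois' theorem, these are the affine groups $H_a=C_p\rtimes C_a$ with $a|p-1$.

Now let $p=5$ or $7$. We use three known facts on flasque classes.
\begin{itemize}
\item Tori split by a cyclic group of order at most $6$ have trivial flasque class \cite{EM}.
\item The torus $T_0$ has trivial flasque class for the dihedral group $H_2$ \cite{En}.
\item The tori $T'$ and $T_0$ have the same flasque class. This is the theorem of Bessenrodt and Le Bruyn \cite{BLB}; see also \cite{Ben}.
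\end{itemize}
Embed $C_p$ equivariantly in $\Gm^{C_a}$. The first fact, applied to the quotient torus, shows that $[BC_p]$ over $BC_a$ comes from the Burnside algebra. As $[BC]=1$ for cyclic $C$, the classes $[BH_a]$ and $\int_{BS_p}\iota_{H_a}$ are rational. By the third fact and (\ref{eq:BT}), it remains to show that
$$
U_a=\int_{BS_p}\iota_{H_a}\big([T_0]-[T]\big)
$$
is rational for every $a$. The second fact settles $a\le2$. So we need one relation for $p=5$, and two for $p=7$.

\begin{lemma}
Let $Z$ be the space of monic polynomials $f(y)$ of degree $p$ or, for $p=7$, the subspace where the coefficients of $y^6$ and $y^5$ vanish. Consider the pairs $(f,g)$ with $f\in Z$ and $\deg g<p$. The loci $\Res(f,g)=1$ and $\Res(f,g)\ne0$ have classes in $\ZZ[q]$.
\end{lemma}

\begin{proof}
Run the Euclidean algorithm with monic remainders: $r_0=f$, $g=c_0r_1$, and $r_{i-1}=Q_ir_i+c_ir_{i+1}$, ending with $r_l=1$ and $r_{l+1}=0$. Coprime pairs correspond to non-zero scalars $c_0,\dots,c_{l-1}$ and monic non-constant $Q_1,\dots,Q_l$ of total degree $p$. Moreover $\Res(f,g)=\pm\prod_{i<l}c_i^{\deg r_i}$. Stratifying by the degrees of the $Q_i$ settles the first choice of $Z$.

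For the second choice, suppose that some $Q_i$ has degree at least $2$. The two conditions on $f$ then determine the two coefficients of $Q_i$ that follow the leading one, and we conclude as before. Otherwise $Q_i=y+s_i$ for $1\le i\le7$. Put $c_{7-i}=t_ic_i$ for $i=1,2,3$, and $w=c_0c_1c_2c_3$. The equations become
$$
\sum s_i=0,\qquad\sum_{i<j}s_is_j+\sum_{i=1}^3(1+t_i)c_i=0,\qquad w^7t_1t_2^2t_3^3=\pm1,
$$
where the last one is omitted for the locus $\Res\ne0$. Stratify by the set of $i$ with $t_i=-1$, and rescale the other $c_i$ by $1+t_i$. The variables $(s,c)$ and $(w,t)$ then separate. By inclusion-exclusion, the class is a combination of products of affine spaces, a quadric cone and cosets of diagonalizable groups.
\end{proof}

The resultant is the norm of $g$ in the algebra defined by $f$. By the lemma, the integral over $f\in Z$ of $[\Res=1]-[\Res\ne0]/(q-1)$ is rational. The integrand vanishes when $f$ has two distinct irreducible factors, since the norm then has a homomorphic section. The polynomials $(y-s)^p$ contribute a rational class. On square-free $f$ the integrand is $[T_0]-[T]$.

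Let $\tilde Z\subset k^\Omega$ be the preimage of $Z$, and let $\Delta$ be its intersection with the diagonal line. If a twist of $\tilde Z$ has a point with some but not all coordinates equal, then the torsor reduces to an intransitive group. We conclude that
$$
\sum_a\int_{BS_p}\iota_{H_a}\big([T_0]-[T]\big)\big([\tilde Z]-[\Delta]\big)\in\QQ(q).
$$
The first choice of $Z$ shows that $\sum_aU_a$ is rational, which finishes the case $p=5$.

For the second choice, $\tilde Z$ is the null cone of the trace form on the elements of trace zero. An $H_6$-torsor reduces to $C_2=\{\pm1\}$ over an extension of odd degree, and there the form becomes $\langle1,1,1,b,b,b\rangle$ for some $b$. By Springer's theorem, its Witt index is at least $2$. Splitting off two hyperbolic planes, we get over $BH_6$
$$
[\tilde Z]=q^5+(q^3-q^2)\big([H_6/H_3]-1\big),
$$
where $H_6/H_3$ is the discriminant double cover. Its marks at $H_3$ and $H_6$ are $2$ and $0$. So the two relations are independent, and $U_3,U_6$ are rational. Thus $\int e_p$ is rational for all primes $p\le7$.

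\subsection{Divisibility $2p$}
Let $p$ be an odd prime. Suppose that $\ind\delta$ divides $2p$, and let $\delta=\delta_2+\delta_p$ be the primary decomposition. Lemma \ref{lem:idem}(i) gives $e_p(\delta)=e_p(\delta)e_1(\delta_2)=e_1(\delta_2)$. Since $\phi_2e_1$ is a combination of $e_1$ and $e_2$, the function $\phi_2e_p$, which has level $2p$, is the same combination of $e_p$ and $e_{2p}$. Likewise, $\phi_pe_2$ is a combination of $e_2$ and $e_{2p}$. By (\ref{eq:J}), $\cW_{2p}$ is spanned by $e_1,e_2,e_p,e_{2p}$.

Consider the gerbe over $(\GL_2/\PGL_2)\times(\GL_p/\PGL_p)$ given by the sum of the two Brauer classes. It has level $2p$. Let $D_2,D_p$ be algebras of degrees $2,p$ representing $\delta_2,\delta_p$. The twist of this gerbe by $\delta$ is the quotient of $D_2^\times\times D_p^\times$ by the group $(D_2^\times\times D_p^\times)/\Gm$. This group has no non-trivial torsors over fields, by uniqueness of the primary decomposition. So the function of the gerbe is $(q-1)e_{2p}$, and
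$$
(q-1)\int e_{2p}=\int e_2\cdot\int e_p .
$$
This proves the second claim of Proposition \ref{prop:low}, and the case $jc=6$ of the first.

\subsection{Divisibility $4$}
By (\ref{eq:marks}) and (\ref{eq:J}), it suffices to prove that $\int v_4=[B\PGL_4]$ and $\int S^2v_2$ are rational. Let $\GSO_6=\GL_4/\{\pm1\}$, an extension of $\Gm$ by $\SO_6$. Talpo and Vistoli \cite{TV} proved that $[B\SO_6]=[\SO_6]^{-1}$, so $[B\GSO_6]$ is rational.

\begin{lemma}\label{lem:Y}
Let $Y=\{(u_1,u_2,u_3,y)\in\mathfrak{sl}_2^3\times k^*\,|\,y^2=\prod\det u_i\}$. The classes $[Y]$ and $[Y/\PGL_2]$ are rational.
\end{lemma}

\begin{proof}
For $[Y]$, stratify according to whether the upper right entry of each $u_i$ vanishes. Then $\det u_i$ is either a free coordinate or minus the square of one, and the claim follows.

Let $S\subset\mathfrak{sl}_2$ be the unit sphere of the form $\det$, and let $J$ be the group of even sign changes on three factors. Writing $u_i=t_is_i$ with $s_i\in S$ and $y=t_1t_2t_3$, we see that $Y/\PGL_2$ is a $\Gm^3$-torsor over $S^3/(\SO_3\times J)$. The scalar products $c_1,c_2,c_3$ of pairs of the $s_i$, and their determinant $w$, map $S^3/\SO_3$ to
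$$
X=\{w^2=1+2c_1c_2c_3-c_1^2-c_2^2-c_3^2\}.
$$
The fiber is a point where the Gram matrix has rank at least $2$. The four remaining points form a free $J$-orbit, and the fiber there has class $(2q^2-1)/(q-1)$. By Lemma \ref{lem:DM}(i), it remains to treat $X\sslash J$. In the coordinates $w$ and $a_i=c_i^2$, this is the hypersurface
$$
(a_1+a_2+\nu)^2=4a_1a_2a_3,\qquad\nu=w^2-1+a_3 .
$$

Project it to the $(w,a_3)$-plane, and let $C$ be the rational curve $(1+s)^2=4(1-w^2)s$, $w^2\ne1$. Over $a_3=0$ we get an affine plane. Over $\nu=0\ne a_3$ we get a copy of this base and $\Gm\times C$. Over $\nu a_3\ne0$ the projective closure is a smooth conic bundle with the section $(a_1,a_2)=(0,-\nu)$. Its points at infinity form the complement of $C$ in $\{(w,s)\,|\,s\ne0,-1\}$. All these pieces have classes in $\ZZ[q]$.
\end{proof}

Let $u$ be the function of the gerbe $B\GSO_6\to B\PGL_4$, and let $u'$ be that of $Y/\GL_2$. Both have level $2$, the first because it has twisted bundles of ranks $6$ and $16$. For a quaternion algebra $D$ we have
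$$
u(D)=\frac{[X_D]}{(q-1)[\GL_3(D)]},
$$
where $X_D$ consists of the invertible skew-hermitian $3\times3$ matrices $h$ over $D$, together with a square root of $\Nrd h$.

Suppose that a leading principal submatrix of $h$ is singular at an $L$-point, and that $D_L$ is a division algebra. Then $h$ is the sum of a hyperbolic plane and a form $\langle b\rangle$, where $b$ is a pure quaternion and $b^2=-\Nrd b$ is a non-zero square in $L$. This is impossible in a division algebra. So that locus is killed by $\eta_2$.

By Gaussian elimination, its complement is the product of the twist of $Y$ with an affine space of dimension $12$. Hence $\eta_2u=f\eta_2u'$ for some $f\in\QQ(q)$, and
$$
[B\PGL_4]-f\,[Y/\PGL_2]=\int e_1(u-fu')=(q-1)\big([B\GSO_6]-f\,[Y]/g_2\big).
$$
By Lemma \ref{lem:Y}, $[B\PGL_4]$ is rational.

Finally, $\int S^2v_2=[\Sigma/\PGL_4]$, where $\Sigma$ is the variety of lines meeting the Klein quadric $Q=\Gr(2,4)$ in exactly two points. The lines contained in $Q$ form $\Fl(1,3;4)$, and the pointed ones form $\Fl_4$. So, over $B\PGL_4$,
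$$
[\Gr(2,\wedge^2k^4)]=[\Sigma]+\big([\mathbb P(TQ)]-[\Fl_4]\big)+[\Fl(1,3;4)].
$$
The last three terms integrate to multiples of $\int v_2^2$, $\int v_1^4$ and $\int v_1^2v_2$, which are rational by (\ref{eq:marks}). The space $\wedge^2k^4$ is $2\delta$-twisted, and $\ind(2\delta)$ divides $2$. By (\ref{eq:marks}), the left hand side is a combination of $1$ and $v_1(2\delta)$, whose integrals over $B\PGL_4$ are $[B\PGL_4]$ and $[B\GSO_6]$. Therefore $\int S^2v_2$ is rational. This completes the proof of Proposition \ref{prop:low}.

\section{Components of divisibility $8$}\label{sec:eight}

In this section $k=\CC$.

\subsection{The torsion polynomial}
We use an invariant in the manner of Ekedahl \cite{Ek2}. For $Y$ smooth and projective, put
$$
\epsilon[Y]=\sum_i\dim_{\FF_2}\big(H^i(Y,\ZZ)[2]\big)\,t^i .
$$
This respects Bittner's blow-up relations \cite{Bit}. It therefore extends to a $\QQ(q)$-linear map $\epsilon:\cK\to\QQ(t)$, where $q=t^2$. This map kills rational classes and sends varieties to polynomials. All degrees below are taken in $t$.

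If $\dim Y=N$, the torsion subgroups of $H^i$ and $H^{2N+1-i}$ are isomorphic. Compactifying, we get the first three of the following properties.
\begin{itemize}
\item[(T1)] $\epsilon(\DD u)(t)=t\,\epsilon(u)(1/t)$.
\item[(T2)] $\deg\epsilon[\cX]\le2\dim\cX-1$ for every stack $\cX$.
\item[(T3)] If $X$ is a unirational variety of dimension $N$, then $\deg\epsilon[X]\le2N-2$. The coefficient of $t^{2N-2}$ is the $\FF_2$-dimension of the $2$-torsion in the unramified Brauer group of $\CC(X)$.
\item[(T4)] Let a linear algebraic group $G$ act on a variety $X$, and let $W=G/G^0$. Then $\epsilon\int_{BW}\iota_H[X/G^0]=0$ unless $H$ is $2$-hypoelementary.
\end{itemize}

To prove (T4), embed $G$ in some $\GL_a$ and replace $X/G^0$ by the free $W$-variety $X'=(X\times\GL_a)/G^0$. The sheaf of quasi-finite cycles on $(X'\times\Omega)/W$ is $(z(X')\otimes\ZZ[\Omega])^W$, where $z(X')$ is the corresponding sheaf for $X'$. So the compactly supported Voevodsky motive of $(X'\times\Omega)/W$, with coefficients in $\ZZ_{(2)}$, depends only on $\ZZ_{(2)}[\Omega]$. The Grothendieck group of geometric motives equals that of Chow motives \cite{Bon}, so $\epsilon$ factors through it. Now apply Conlon's theorem.

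\begin{corollary}\label{cor:2p}
If $p$ is an odd prime and $d(\alpha)$ divides $2p$, then $\epsilon[M_\alpha]=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:formula} and Proposition \ref{prop:low}, $[M_\alpha]\in\QQ(q)+\QQ(q)\int e_p$, because each product $\lambda_i[M_{\alpha/i}]$ has a rational factor. The only transitive $2$-hypoelementary subgroup of $S_p$ is $C_p$. For this group $T\cong T_0$, so $[BT]=(q-1)/t_\Omega=[T]^{-1}$. Hence $\epsilon\int e_p=0$, by (\ref{eq:ep}) and (T4).
\end{proof}

The next lemma extends an argument used in \cite{Ek2} for finite groups.

\begin{lemma}\label{lem:poles}
Let $G$ be a linear algebraic group and $\xi\in\CC^*$. Suppose that every closed subgroup $N\subset G$ with $N/N^0$ $2$-hypoelementary has a faithful representation whose composition factors $V$ satisfy $\xi^{\dim V}\ne1$. Then $\epsilon[X/G]$ is regular at $q=\xi$ for every $G$-variety $X$.
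\end{lemma}

\begin{proof}
By Richardson's theorem \cite{Ri}, after stratifying we may assume that the Levi subgroups of all stabilizers are conjugate to a single group $R$. We argue by induction on $(\dim R,|R/R^0|)$. Let $N$ be the normalizer of $R$. The fibers of $X^R/N\to X/G$ are the varieties of Levi subgroups of the stabilizers, which are affine spaces. So we may replace $(X,G)$ by $(X^R,N)$. By (T4), we may shrink $N$, and $R$ with it, so that $N/N^0$ is $2$-hypoelementary.

If $R=1$, all stabilizers are unipotent. Then $[X/N]$ is a combination of varieties with coefficients in $\ZZ[q^{-1}]$. Otherwise $R$ acts non-trivially on some composition factor $V$, and $V^R=0$ because $R$ is normal. We have
$$
(q^{\dim V}-1)[X/N]=[(X\times(V\smallsetminus0))/N],
$$
and the Levi subgroups on the right are proper subgroups of $R$.
\end{proof}

\begin{lemma}\label{lem:dual}
$\DD\kappa_{j,c}=-q^{-1}\kappa_{j,c}$ for all $j,c$.
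\end{lemma}

\begin{proof}
The function $\phi_j\eta_c$ has level $jc$. By (\ref{eq:int}) and (\ref{eq:marks}),
$$
\kappa_{j,c}=\sum_{d|jc}(q^{d^2}-1)\int_{B\PGL_d}\eta_d\,\phi_j\eta_c .
$$
So it suffices to show that the last integral has weight $1-d^2$. It vanishes unless $c|d$. Put $G=\PGL_d$. The coefficients of $[\Gr_a]$ in (\ref{eq:marks}) have weight $\dim\Gr_a$. Inverting this triangular system, each $\eta_c$ with $c|d$ equals, over $BG$, a sum $\sum_{a|c}f_a(q)[\Gr_a]$ in which $f_a$ has weight $-\dim\Gr_a$.

Let $X$ be the full flag variety of a faithful representation of $G$. A maximal torus has finitely many stabilizers on $X$. Choose a non-trivial one-parameter subgroup in each infinite one. Choose an ample linearized product of tautological line bundles on which these subgroups have non-zero weight at all their fixed points. This only requires the exponents to avoid finitely many hyperplanes. Then no semistable point is fixed by a one-parameter subgroup, so the semistable locus equals the stable locus $X^s$.

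An unstable $L$-point of a twist of $X$ determines a proper parabolic subgroup defined over $L$ \cite{Ke}, so $\ind\delta_L<d$. Hence $\eta_d[X^s]=\eta_d[X]$ over $BG$. Here $[X]$ is a polynomial in $q$ of weight $\dim X$, since every twist of $X$ is the flag variety of a vector space.

Thus $[X]\int_{BG}\eta_d\phi_j\eta_c$ is a $\QQ$-linear combination of terms
$$
f_a(q)f'_b(q^j)\,\big[(X^s\times\Gr_a\times\Gr_b^j)/(G\times H)\big],\qquad H\subset S_j,
$$
where $f_a$ and $f_b'$ are the coefficients of $\eta_d$ and $\eta_c$. By Lemma \ref{lem:DM}(ii), each term has weight $\dim X-\dim G$.
\end{proof}

\subsection{Five universal functions}
For $c\in\{1,2,4,8\}$ put $x_c=q^{8c}$ and $A_c=\epsilon(\kappa_{8/c,c})/(x_c-1)$. Put also $x_0=q$ and $A_0=\epsilon(\lambda_8)$. If $\beta$ is primitive, then $\Lambda_\beta=P_\beta/(1-q)$. Theorem \ref{thm:formula} and Proposition \ref{prop:low} give
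\begin{equation}\label{eq:eight}
\epsilon[M_{8\beta}]=\sum_{c\in\{0,1,2,4,8\}}A_c\,P_\beta(x_c).
\end{equation}

For $s\in\ZZ$ let $E_s=\sum_cA_cx_c^s$. Applying (\ref{eq:eight}) to $\cA_s$ shows that $E_s$ is a polynomial for $s\ge0$, and that $E_0=E_1=0$. Eliminating the other four functions, we get
\begin{equation}\label{eq:den}
A_c\prod_{c'\ne c}(x_c-x_{c'})\in\QQ[t].
\end{equation}

Each $\kappa_{j,c}$ is a $\QQ$-linear combination of stacks of dimension $1$. So (T1), (T2) and Lemma \ref{lem:dual} give, for $c\geq1$,
\begin{equation}\label{eq:sym}
\deg A_c\le1-16c,\qquad A_c(1/t)=t^{-3}x_cA_c(t).
\end{equation}
Since $E_0=E_1=0$, the functional equation also holds for $c=0$, and $\deg A_0\le-15$. It follows that $E_s(1/t)=t^{-3}E_{1-s}(t)$.

For $H\subset S_8$, put $\theta(H)=\epsilon[B(T\rtimes H)]$, with $T$ as in (\ref{eq:BT}).

\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(i)] If $7\nmid|H|$, then $\theta(H)$ is regular where $q$ is a root of unity of order divisible by $7$.
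\item[(ii)] The functions $A_2,A_4,A_8$ are regular where $q$ is a root of unity of order $15,31,63$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:poles} to $G=(\GL_c\wr H)/\Gm\subset\PGL_8$, for $H\subset S_{8/c}$. The class $\kappa_{8/c,c}$ is a $\QQ$-linear combination of quotients of varieties by such groups. Let $N\subset G$. By Clifford theory, a composition factor of $\mathfrak{sl}_8$ under $N$ has dimension $ab$, where $a\le c^2$ and $b$ divides $|H|$. This proves (i), and (ii) for $A_2$ and $A_4$.

For $A_8$, the representation $\mathfrak{sl}_8$ works unless it is irreducible under $N$. In that case the Lie algebra of $N$ is all of $\mathfrak{sl}_8$ or zero. If $N=\PGL_8$, we use $\mathrm{Sym}^8k^8\otimes\det^{-1}$, whose dimension $6435$ is prime to $7$.

It remains to exclude that $N$ is finite, with a normal $2$-subgroup $P$ and $N/P$ cyclic. By Clifford theory, $\mathfrak{sl}_8$ would be a sum of $63$ distinct characters of $P$, permuted transitively by $N/P$. So $P$ would be abelian and projectively irreducible on $k^8$. It would then have order $64$ and a non-degenerate commutator pairing. Hence $P\cong\FF_2^6$, and a generator of $N/P$ would act as a symplectic Singer cycle. This is impossible, because its eigenvalues $\zeta^{2^i}$, with $\zeta$ of order $63$, are not closed under inversion.
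\end{proof}

We write $\Phi_i$ for the $i$-th cyclotomic polynomial in $q$.

\begin{proposition}\label{prop:A8}
$A_8\ne0$.
\end{proposition}

\begin{proof}
Let $J=(\FF_8,+)$ and $H=J\rtimes C_7\subset S_8$. The idempotent attached to $H$ in its own Burnside algebra is
$$
\iota=H/H-\tfrac17H/J-H/C_7+\tfrac17H/1 .
$$
As a $C_7$-torus, $T\cong\Gm^{C_7}$, so $\theta(C_7)=\theta(1)=0$. Hence
$$
f:=\epsilon\int_{BH}\iota\,[BT]=\theta(H)-\tfrac17\theta(J).
$$

\emph{Step 1: $f$ is non-zero, of degree $-16$.} For $H'\subset H$, the group $T\rtimes H'$ acts generically freely on the $56$-dimensional space $k^{\Omega_2}$. The quotient has function field $\CC(T')^{H'}$, of dimension $49$. By (T2) and (T3), $\theta(H')=b_{H'}t^{-16}+\text{lower terms}$, where $b_{H'}$ is the dimension of the $2$-torsion in the unramified Brauer group of this field.

Let $M$ be the character lattice of $T'$. By Saltman's theorem \cite{Sa}, that Brauer group consists of the classes in $H^2(H',\CC^*\oplus M)$ that vanish on all bicyclic subgroups. For $J'\subset J$, the first two modules after $M$ in the exact sequence
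$$
0\to M\to\ZZ[\Omega_2]\to\ZZ[\Omega]\to\ZZ\to0
$$
are free over $\ZZ[J']$. So $H^2(J',M)=\hat H^0(J',\ZZ)=\ZZ/|J'|$, and restriction is reduction. The classes in $H^2(J,\CC^*)$ are detected on bicyclic subgroups. The group for $J$ is therefore $4\ZZ/8\ZZ$, and $b_J=1$. The coefficient $b_H-\frac17$ of $t^{-16}$ in $f$ is non-zero.

\emph{Step 2: $f$ has poles only where $q$ is a root of unity of order divisible by $7$.} Embed $\Gm^\Omega$ in $\Gm^{\Omega_2}$ using the first projection $\Omega_2\to\Omega$. It meets $T$ trivially, so $T'$ is an extension of a torus $T''$ by $\Gm^\Omega$. The group $H$ is transitive on $\Omega$ and on $\Omega_2$. By (\ref{eq:BT}) and Lemma \ref{lem:burn}(i),
$$
\frac{q^{56}-1}{q^8-1}\,f=\epsilon\int_{BH}\iota\,[T''].
$$
The right hand side is regular at $q=0$ and $q=1$, by Lemma \ref{lem:DM}(i). It is regular wherever $q^7\ne0,1$, by Lemma \ref{lem:poles}, since the irreducible representations of subgroups of $H$ have dimension $1$ or $7$. This proves the claim.

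\emph{Step 3.} We have
$$
A_1=\epsilon\int\phi_8v_1=\sum_{H'}\omega_{H'}\,\epsilon\int_{BS_8}\iota_{H'}[BT]
$$
for certain $\omega_{H'}\in\QQ$. Here $\omega_H=-1$, because $H$ is a primitive permutation group. By (T4), only $2$-hypoelementary $H'$ contribute.

Suppose that such an $H'$ has order divisible by $7$. A $7$-cycle generates its centralizer in $S_8$, so $H'=P\rtimes C_7$ with $P$ a $2$-group. The $7$-cycle permutes the orbits of $P$, so $P$ is trivial or transitive. In the second case $H'$ is solvable and doubly transitive, hence conjugate to $H$.

The term of $C_7$ vanishes, and the term of $H$ is a non-zero constant multiple of $f$. By Lemma \ref{lem:reg}(i), $A_1$ has the same polar parts as this multiple at the roots of unity of order divisible by $7$.

Suppose that $A_8=0$. Then the factor with $c'=8$ can be dropped from (\ref{eq:den}), so $(q^7-1)(q^8-1)(q^{24}-1)A_1$ is a Laurent polynomial. By Step 2, $\Phi_7f$ is then a polynomial. By Step 1, it is non-zero of degree $-4$, which is absurd.
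\end{proof}

For $0\ne f\in\QQ(t)$, define its \emph{width} as $\deg f-\ord_0f$. The width is additive in products, and it is non-negative on Laurent polynomials.

\begin{proposition}\label{prop:bounds}
$\deg A_8\ge-261$ and $E_2\ne0$.
\end{proposition}

\begin{proof}
By (\ref{eq:sym}), $A_8$ has width $2\deg A_8+125$. The product in (\ref{eq:den}) for $c=8$ has width $2(63+56+48+32)=398$. This gives the first claim.

Suppose that $E_2=0$. Then $E_{-1}=E_0=E_1=E_2=0$, and elimination gives
$$
A_c\prod_{c'\ne c}(x_c-x_{c'})=x_cE_3\qquad\text{for all }c .
$$
By Proposition \ref{prop:A8}, $E_3\ne0$. By (\ref{eq:sym}), $A_4$ has width $2\deg A_4+61\le-65$. So $E_3$ has width at most $-65+2(31+24+16+32)=141$.

On the other hand, for $c=2,4,8$ the factor $x_c-x_0$ is divisible by $\Phi_{15},\Phi_{31},\Phi_{63}$, respectively. By Lemma \ref{lem:reg}(ii), the polynomial $E_3$ is divisible by their product. Its width is then at least $2(8+30+36)=148$, a contradiction.
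\end{proof}

\section{Motive of the irreducible character varieties}\label{sec:final}

We can now prove Theorem \ref{thm:main}. By Proposition \ref{prop:comp}, the divisibility of a non-empty component is $1$, or a divisor of $r$ that is at most $r/3$. If $r$ is prime or $r=4$, all components are primitive, and (1) follows from Proposition \ref{prop:prim}. Under the hypothesis of (2), all divisibilities are at most $7$, and we apply Theorem \ref{thm:formula} and Proposition \ref{prop:low}.

For (3) we may assume $k=\CC$, since an identity in $\cK$ is defined over a finitely generated subfield. It suffices to show that $\epsilon[\Mirr_{8p}]\ne0$. The possible divisibilities are $1,2,4,8,p,2p$. By Proposition \ref{prop:low} and Corollary \ref{cor:2p}, only divisibility $8$ contributes. Summing (\ref{eq:eight}) over the primitive $\beta$ with $|\beta|=p$ gives
$$
\epsilon[\Mirr_{8p}]=8\sum_cA_c\,\cP_p(x_c).
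$$

Let $s=\dim\Mirr_p$, which is the degree of $\cP_p$ in $q$. By Proposition \ref{prop:bounds}, the term $c=8$ has degree at least $128s-261$. By (\ref{eq:sym}), the other terms have degree at most $64s-63$. So the sum is non-zero when $s\ge4$.

Let $p\ge5$. By symmetry we may assume $m\ge3$. Take $\beta$ with two non-zero entries $a_i$ and three non-zero entries $b_j$, as equal as possible. It is primitive and satisfies $a_i+b_j\le p$ for all $i,j$, which implies $M_\beta\ne\emptyset$ \cite{AL}. Hence $s\ge1-\langle\beta,\beta\rangle=(p^2-1)/6\ge4$.

Let $p=3$. If $n,m\ge3$, then $s=4$ \cite{MP}. Otherwise we may assume $n=2$, and then $\cP_3=\binom{m-1}{2}(q^2-3q+3)$ \cite[\S7]{GM}. Therefore
$$
\epsilon[\Mirr_{24}]=8\binom{m-1}{2}E_2,
$$
which is non-zero by Proposition \ref{prop:bounds}. This completes the proof of Theorem \ref{thm:main}.

\end{document}
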